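\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\tp}{\widehat{\otimes}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Congruences and cotype of tensor products]{Congruences modulo six and copies of $\ell_\infty^m$ in projective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Bri\"et, Naor and Regev that $\ell_{p_1}\tp\ell_{p_2}\tp\ell_{p_3}$ has no finite cotype when $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\le 1$. We write down disjointly supported permutation tensors that span $\ell_\infty^m$ with distortion $2$. This gives their quantitative estimate without its logarithmic loss. Neither $K$-convexity nor any theorem on locally decodable codes is used.
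\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are taken to be real. We write $A\lesssim B$, or $B\gtrsim A$, when $A\le KB$ for an absolute constant $K$.

The {\em projective tensor product} $X\tp Y\tp Z$ is obtained by completing $X\otimes Y\otimes Z$ in the largest norm for which $\|x\otimes y\otimes z\|\le\|x\|\cdot\|y\|\cdot\|z\|$, and similarly for two factors. For $q\in[2,\infty)$, the {\em cotype $q$ constant} $C_q(X)$ is the least $C\in[0,\infty]$ such that all finite sequences $x_1,\ldots,x_m\in X$ obey
$$
\Big(\sum_{i=1}^m\|x_i\|^q\Big)^{1/q}\le C\Big(\E\Big\|\sum_{i=1}^m\e_ix_i\Big\|^2\Big)^{1/2},
$$
the $\e_i$ being independent uniform signs. The space $X$ has {\em finite cotype} if $C_q(X)<\infty$ for some such $q$.

The space $\ell_2\tp\ell_2$ has finite cotype by work of Tomczak-Jaegermann~\cite{Tom74}. Pisier extended this to $L_{p_1}\tp L_{p_2}$ for $p_1,p_2\in[2,\infty)$~\cite{Pis92}, having earlier found two spaces of finite cotype whose projective tensor product has none~\cite{Pis83}. Diestel, Fourie and Swart~\cite{DFS03} asked whether the latter can happen when one factor is $L_p$ with $p\in(1,\infty)$. Bri\"et, Naor and Regev showed that it can, by proving the theorem below with an extra factor $1/\log n$ on the right of~\eqref{eq:main}; see~\cite[Theorem~1.1]{BNR12}.

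\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $p_1,p_2,p_3\in(1,\infty)$ satisfy
\begin{equation}\label{eq:holder}
\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\le 1.
\end{equation}
Then for all $q\in[2,\infty)$ and all integers $n>15$,
\begin{equation}\label{eq:main}
C_q\left(\ell_{p_1}^n\tp\ell_{p_2}^n\tp\ell_{p_3}^n\right)\gtrsim\exp\left(\frac cq\cdot\frac{(\log\log n)^2}{\log\log\log n}\right).
\end{equation}
In particular, $\ell_{p_1}\tp\ell_{p_2}\tp\ell_{p_3}$ has no finite cotype.
\end{theorem}

The argument of~\cite{BNR12} takes Efremenko's $3$-query locally decodable codes~\cite{Efr12}, which are built on Grolmusz's set systems~\cite{Gro00}, brings them to a normal form, and applies Pisier's logarithmic bound for the $K$-convexity constant~\cite{Pis80}. A second proof, due to Pisier and presented in a general form by Bri\"et~\cite{Bri16}, uses the same codes to embed $\ell_1^m$ in the dual space, and then applies the same $K$-convexity bound. In both proofs a codeword gives a rank one tensor whose entries are understood only on the triples that the decoder queries. This exhibits $\ell_\infty^m$ as a quotient, and $K$-convexity is the means of drawing a conclusion about the space itself.

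Here we arrange for all the other entries to vanish, so that $\ell_\infty^m$ appears directly as a subspace. The only analysis left is H\"older's inequality, and the code is replaced by a short computation in the field with four elements. Our concern is the proof, and we do not claim that the rate in~\eqref{eq:main} is the best available. Indeed, the recent preprint~\cite{PSM26} reports $3$-query codes shorter than Efremenko's, and any such code can be inserted into~\cite[Theorem~1.3]{BNR12}.

\subsection{Congruences and cotype}
The proof is organized around the following notion.

\begin{definition}\label{def:definable}
A {\em constraint} on $v\in\{0,1\}^h$ is a requirement
\begin{equation}\label{eq:constraint}
L(v)\equiv 0,\ 3\ \text{or}\ 4\pmod 6,
\end{equation}
where $L(v)=c_0+\sum_{i=1}^hc_iv_i$ and $c_0,\ldots,c_h\in\Z$. A subset of $\{0,1\}^h$ is {\em definable} if it is the solution set of a finite list of constraints.
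\end{definition}

No bound is placed on the length of the list. The next two statements are proved in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:embed}
Assume~\eqref{eq:holder}, and let $W\subseteq\{0,1\}^h$ be a nonempty set all of whose subsets are definable. If $n\ge 12^h$, then there are tensors $\{T_v\}_{v\in W}$ in $\ell_{p_1}^n\tp\ell_{p_2}^n\tp\ell_{p_3}^n$ such that
\begin{equation}\label{eq:embed}
\forall\,\lambda\in\R^W,\qquad\max_{v\in W}|\lambda_v|\le\Big\|\sum_{v\in W}\lambda_vT_v\Big\|\le 2\max_{v\in W}|\lambda_v|.
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:W}
If $r\ge 2$ is a power of $2$, then for some $h\le r^{3r}$ there is a set $W\subseteq\{0,1\}^h$ with $|W|\ge r^{r^2/4}$, all of whose subsets are definable.
\end{lemma}

Theorem~\ref{thm:main} follows at once. Cotype constants are at least $1$, so by the choice of the implied constant we may assume that $n\ge 12^{64}$. Let $r\ge 2$ be the largest power of $2$ with $12^{r^{3r}}\le n$. Then $r\le\log\log n\lesssim r\log r$, and hence
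$$
\frac{(\log\log n)^2}{\log\log\log n}\lesssim r^2\log r.
$$
Take $W$ from Lemma~\ref{lem:W}. By~\eqref{eq:embed}, each $T_v$ has norm at least $1$ and each signed sum of the $T_v$ has norm at most $2$. Therefore
$$
C_q\left(\ell_{p_1}^n\tp\ell_{p_2}^n\tp\ell_{p_3}^n\right)\ge\frac{|W|^{1/q}}2\ge\frac12\exp\left(\frac{r^2\log r}{4q}\right),
$$
which gives~\eqref{eq:main}. Since coordinate projections are contractions, these spaces embed isometrically in one another as $n$ increases, and in $\ell_{p_1}\tp\ell_{p_2}\tp\ell_{p_3}$. So the latter has no finite cotype.

Although the proofs quote nothing from coding theory, they borrow several of its ideas. The polynomial~\eqref{eq:BBR} is a version of that of Barrington, Beigel and Rudich~\cite{BBR94}, and its linearization is the usual construction of matching vectors~\cite{Gro00,DGY11}. The curves $t\mapsto(\xi_it^{v_i})_i$ come from matching vector codes~\cite{Yek08,Efr12,DGY11}. Beimel, Ishai, Kushilevitz and Orlov~\cite{BIKO12} found that three queries can handle the modulus $6$, with values in the field with four elements. Letting the characteristic serve as one of the primes is also the idea behind the use of derivatives in~\cite{DG16,GKS25}, and the top coefficient of a product of affine functions is used for decoding by Gupte and Ragavan~\cite{GR26}. The comparison of permutation tensors with products of sign vectors is from~\cite{BNR12}, and~\eqref{eq:matching} is a special case of an estimate in~\cite{Bri16}. What we add is that equations of the kind used for decoding can also cut out the set of queried triples exactly. This is the first step in each of the two proofs in Section~\ref{sec:proofs}, and it is what removes $K$-convexity.

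\section{Preliminaries}\label{sec:prelim}

Let $\F$ be the field with four elements and $\F^*=\F\setminus\{0\}$. Each function $z:\F^*\to\F$ is uniquely of the form $z(t)=z_0+z_1t+z_2t^2$. Call $z$ {\em affine} if $z_2=0$. We have $t^3=1$ on $\F^*$ and $\sum_{t\in\F^*}t=\sum_{t\in\F^*}t^2=0$, so
\begin{equation}\label{eq:affine}
z\text{ is affine}\iff\sum_{t\in\F^*}tz(t)=0.
\end{equation}
Looking at the coefficient of $t^2$, we also see that for affine $z$ and $z'$,
\begin{equation}\label{eq:product}
zz'\text{ is affine}\iff z\text{ or }z'\text{ is constant}.
\end{equation}

Let $\Omega$ be a finite set with the uniform probability measure. We regard $L_{p_1}(\Omega)\tp L_{p_2}(\Omega)\tp L_{p_3}(\Omega)$ as the space of real functions on $\Omega^3$, and denote its norm by $\|\cdot\|$. It embeds isometrically in $\ell_{p_1}^n\tp\ell_{p_2}^n\tp\ell_{p_3}^n$ whenever $n\ge|\Omega|$.

Call $M\subseteq\Omega^3$ a {\em matching} if each of the three coordinate projections $M\to\Omega$ is a bijection. In that case every $T:\Omega^3\to\R$ satisfies
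\begin{equation}\label{eq:matching}
\Big|\frac1{|M|}\sum_{\gamma\in M}T(\gamma)\Big|\le\|T\|.
\end{equation}
Indeed, it suffices to check this for $T=f_1\otimes f_2\otimes f_3$, and then, in view of~\eqref{eq:holder}, it is H\"older's inequality on the probability space $M$.

For upper bounds, label the three coordinates of $\Omega^3$ by the elements of $\F^*$, so that a point of $\Omega^3$ becomes a {\em curve} $\gamma:\F^*\to\Omega$. A {\em test} is an arbitrary function $\phi:\F^*\times\Omega\to\F$, and $\gamma$ {\em passes} $\phi$ if $t\mapsto\phi(t,\gamma(t))$ is affine.

\begin{lemma}\label{lem:tests}
If $E\subseteq\Omega^3$ is the set of curves that pass all of the tests $\phi_1,\ldots,\phi_d$, then $\|\one_E\|\le 1$.
\end{lemma}

\begin{proof}
Put $\Phi=(\phi_1,\ldots,\phi_d)$, and let $\chi:\F^d\to\{-1,1\}$ be a uniformly random character of the additive group $\F^d$. By~\eqref{eq:affine},
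$$
\one_E(\gamma)=\E\Big[\chi\Big(\sum_{t\in\F^*}t\Phi(t,\gamma(t))\Big)\Big]=\E\Big[\prod_{t\in\F^*}\chi\big(t\Phi(t,\gamma(t))\big)\Big].
$$
Thus $\one_E$ is an average of tensors $f_1\otimes f_2\otimes f_3$ with $\{-1,1\}$-valued factors, and each of these has norm at most $1$.
\end{proof}

\section{From congruences to copies of $\ell_\infty^m$}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $\Omega=(\F^*\times\F)^h$, with coordinates $(x_i,y_i)_{i=1}^h$. Thus $|\Omega|=12^h$. For $v\in\{0,1\}^h$ let $M_v$ consist of the curves
\begin{equation}\label{eq:curves}
x_i(t)=\xi_it^{v_i},\qquad y_i(t)=\eta_i+v_it\qquad(1\le i\le h),
\end{equation}
where $(\xi_i,\eta_i)_{i=1}^h$ ranges over $\Omega$. For fixed $t$ and $v$, the formulas~\eqref{eq:curves} define a permutation of $\Omega$, so $M_v$ is a matching. The sets $M_v$ are pairwise disjoint, because $v_i=0$ exactly when $x_i(t)$ is constant. Put $T_v=\one_{M_v}$. We claim that
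\begin{equation}\label{eq:claim}
\Big\|\sum_{v\in V}T_v\Big\|\le 1\qquad\text{for every definable }V\subseteq\{0,1\}^h.
\end{equation}
By Lemma~\ref{lem:tests}, it is enough to describe $\bigcup_{v\in V}M_v$ by tests.

First, a curve belongs to some $M_v$ if and only if it passes the tests
$$
x_i,\qquad y_i,\qquad\frac t{x_i}\cdot y_i,\qquad x_i\cdot(y_i-t)\qquad\qquad(1\le i\le h).
$$
To see this, note that an affine function whose two coefficients are both nonzero vanishes somewhere on $\F^*$. So the first test says that $x_i(t)=\xi_it^{v_i}$ with $\xi_i\in\F^*$ and $v_i\in\{0,1\}$. The second says that $y_i(t)=\eta_i+\mu_it$ with $\eta_i,\mu_i\in\F$. Given this, by~\eqref{eq:product} the third says that $v_i=1$ or $\mu_i=0$, and the fourth says that $v_i=0$ or $\mu_i=1$. Together these last two say that $\mu_i=v_i$, as required.

Next, to a constraint~\eqref{eq:constraint} attach the two tests $P$ and $PQ$, where
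$$
P=t^{c_0}\prod_{i=1}^hx_i^{c_i},\qquad Q=c_0t+\sum_{i=1}^hc_iy_i.
$$
Along a curve in $M_v$ we have $P=\xi t^{L(v)}$ and $Q=\eta+L(v)t$ for some $\xi\in\F^*$ and $\eta\in\F$. Hence the curve passes $P$ if and only if $L(v)\not\equiv 2\pmod 3$. If it does, then by~\eqref{eq:product} it passes $PQ$ if and only if $L(v)$ is divisible by $3$ or by $2$. So it passes both tests exactly when $L(v)\equiv 0,3$ or $4\pmod 6$. Adding these two tests for each of the constraints that define $V$ proves~\eqref{eq:claim}.

If $\lambda\in\{-1,1\}^W$, then $\sum_{v\in W}\lambda_vT_v$ is a difference of two sums as in~\eqref{eq:claim}, so its norm is at most $2$. The upper bound in~\eqref{eq:embed} follows by convexity. The lower bound is~\eqref{eq:matching} applied to each $M_v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Write $r=2^k$, let $s$ be the power of $3$ with $r/3<s\le r$, and put $w=rs-1$. Since $3s\ge r+1$, we have $r^2/4\le w<r^2$.

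Let $\I$ be the collection of nonempty sets of positions in a $w\times k$ matrix that meet at most $r$ of the $w$ rows. Such a set can be specified by choosing, $r$ times, a row and a subset of that row. Hence $h=|\I|$ satisfies $h\le(w2^k)^r\le r^{3r}$. For a matrix $a\in\{0,1\}^{w\times k}$ define $v(a)\in\{0,1\}^{\I}$ by
$$
v(a)_I=\prod_{e\in I}a_e,
$$
and let $W$ be the set of all the vectors $v(a)$. As $\I$ contains the singletons, $|W|=2^{kw}=r^w\ge r^{r^2/4}$.

First, $W$ is definable. By induction on the size of the index set, a vector $v\in\{0,1\}^{\I}$ lies in $W$ if and only if $v_{I\cup J}=v_Iv_J$ whenever $I,J,I\cup J\in\I$. This equation is the constraint given by $L(v)=4v_I+4v_J+v_{I\cup J}$. Indeed, for $v_I+v_J=0,1,2$ the residues of $L(v)$ modulo $6$ are $0,4,2$ if $v_{I\cup J}=0$, and $1,5,3$ if $v_{I\cup J}=1$.

It remains to find, for each matrix $a$, a constraint that fails at $v(a)$ and holds on the rest of $W$. Adding such constraints then deletes any desired points from $W$. Fix $a$, and for $b\in\{0,1\}^{w\times k}$ let $j(b)$ be the number of rows in which $b$ coincides with $a$. For $0\le d\le r$, the number $\binom{j(b)}d$ is the sum, over all sets of $d$ rows, of the indicator that $b$ coincides with $a$ in those rows. Each indicator is a product of factors $b_e$ or $1-b_e$, one for each position $e$ in those rows. So it expands into an integer combination of $1$ and the coordinates of $v(b)$. Consequently, there is an $L$ as in Definition~\ref{def:definable} such that for all $b$,
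\begin{equation}\label{eq:BBR}
L(v(b))=3\binom{j(b)}{r-1}+4\binom{j(b)}{s-1}.
\end{equation}
If $u$ is a power of a prime $p$, then, as formal power series,
$$
\sum_{j\ge 0}\binom j{u-1}z^j=\frac{z^{u-1}}{(1-z)^u}\equiv\frac{z^{u-1}}{1-z^u}\pmod p.
$$
In other words, $\binom j{u-1}\equiv\one_{\{u\,\mid\,j+1\}}\pmod p$. It follows that
$$
L(v(b))\equiv 3\cdot\one_{\{r\,\mid\,j(b)+1\}}+4\cdot\one_{\{s\,\mid\,j(b)+1\}}\pmod 6.
$$
This residue is $0$, $3$ or $4$, unless $rs$ divides $j(b)+1$, in which case it is $1$. Since $0\le j(b)\le w=rs-1$, the exception occurs exactly when $j(b)=w$, that is, when $b=a$.
\end{proof}

\end{document}
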